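\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\orb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[The exchange theorem for cluster categories]{A short proof of the exchange theorem for cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster category, tilting object, complement, approximation, exchange pair.}
\subjclass[2020]{Primary 16G20; Secondary 16G70, 13F60}

\begin{abstract}
Buan, Marsh, Reineke, Reiten and Todorov proved that an almost complete basic tilting object in the cluster category of a finite dimensional hereditary algebra has exactly two complements, and that these are linked by exchange triangles. We prove both statements together, over any field, by forming a universal extension and looking at the socle of one $\Ext$-group. The argument uses no tilting theory of modules, no reduction to a smaller category, and no triangulated structure on the cluster category. We also give short proofs of their criterion for exchange pairs and of their description of clusters in the Dynkin case.
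\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we give a short proof of the exchange theorem of Buan, Marsh, Reineke, Reiten and Todorov~\cite[5.1, 6.8, 6.9]{bmrrt}. Let $H$ be a finite dimensional hereditary algebra over a field $k$, let $\D$ be its bounded derived category, and let $\C=\D/\tau^{-1}[1]$ be its cluster category. The theorem says that an almost complete basic tilting object $U$ of $\C$ has exactly two complements $M$ and $M^*$, and that there are triangles
$$M^*\to B\to M\to M^*[1],\qquad M\to B'\to M^*\to M[1]$$
formed from minimal $\add U$-approximations.

The original proof first realises $U$ as a module over a derived equivalent algebra. It then applies theorems on complements of modules~\cite{hu,rs,u}, treating sincere and non-sincere $U$ separately. The triangles are constructed afterwards, using Keller's theorem~\cite{k} that $\C$ is triangulated.

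Several other proofs are known. Iyama and Yoshino~\cite[5.3]{iy} treat cluster tilting subcategories of any $2$-Calabi--Yau triangulated category, as an application of their theory of mutation pairs and triangulated subfactor categories. Zhou and Zhu~\cite[3.3]{zz} extend this to maximal rigid subcategories. These two proofs are the closest to ours, and they apply to $\C$ by way of Keller's theorem. Other approaches use support tilting modules~\cite{hub}, general presentations~\cite[5.7]{df}, torsion classes~\cite[2.18]{air} or extriangulated categories~\cite[4.26]{gnp}.

Our argument is as follows. Given one complement $M$, let $N$ be any candidate for another, and form the minimal universal extension
$$N\to E\xrightarrow{p}M_0\to N[1]$$
of copies of $M$ by $N$. A standard calculation gives $E\in\add(U\oplus M)$. Since $N$ is exceptional, $p$ induces an injective map on $\Ext^1_\C(N,-)$. Since $p$ is radical, this map would kill the socle of $\Ext^1_\C(N,M)$ if $M$ were a summand of $E$. Hence $E\in\add U$. The triangle is therefore the approximation triangle of $M$, which does not depend on $N$.

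The standard calculation is Lemma~\ref{universal}. It is a form of Bongartz's construction~\cite{bo}, and is found in~\cite[5.2]{gls}, \cite[I.1.7]{birs} and~\cite[2.4]{zz}. That $E$ and $M_0$ have no common summand is an instance of a known phenomenon; see Dehy and Keller~\cite[2.2]{dk}, who prove it using functor categories and also using open orbits. Our contribution is the socle argument which replaces this step, together with an arrangement in which it does all the remaining work. Uniqueness of $M^*$, its indecomposability, the maximality of $U\oplus M^*$ and the second triangle all follow from it. We need no subfactor category, no count of summands and no division into cases. As the triangles are formed in $\D$, we do not need Keller's theorem either.

The proof is complete at the end of Section~\ref{complements}. The later sections recover the count of summands~\cite[3.3(a)(ii), (b)]{bmrrt}, the criterion for exchange pairs~\cite[7.5]{bmrrt} and the correspondence with clusters~\cite[4.5]{bmrrt}. No result of~\cite{bmrrt} is assumed. In particular, we neither use nor reprove the fact that each tilting object comes from a module over a derived equivalent algebra.

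\section{The cluster category}\label{category}

In this section we fix notation and check the elementary properties of $\C$ that we need. Write $D=\Hom_k(-,k)$.

We use the following standard description of $\D$ (see~\cite{h,rv}). It is a $\Hom$-finite Krull--Schmidt triangulated category. Each indecomposable object is $X[d]$ for an indecomposable module $X$ and an integer $d$, which we call its \emph{height}. A nonzero map between indecomposable objects raises the height by $0$ or $1$. The AR-translation $\tau$ is a triangle autoequivalence. It is the usual translation on non-projective indecomposable modules, and it sends an indecomposable projective to $I[-1]$, where $I$ is the corresponding injective. Thus $F=\tau^{-1}[1]$ raises the height by $2$ on shifts of injectives, and by $1$ on all other indecomposable objects. The AR-formula is an isomorphism
\begin{equation}\label{ar}
D\Ext^1_\D(X,Y)\simeq\Hom_\D(Y,\tau X)\simeq\Ext^1_\D(FY,X),
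\end{equation}
natural in $X$ and $Y$.

The \emph{cluster category} $\C$ has the same objects as $\D$, and
$$\Hom_\C(X,Y)=\bigoplus_{i\in\Z}\Hom_\D(F^iX,Y),\qquad \Ext^1_\C(X,Y)=\Hom_\C(X,Y[1]).$$
The shift induces an autoequivalence of $\C$, and we omit it when composing morphisms with extensions. Throughout, a \emph{triangle} is a triangle of $\D$, or its image in $\C$. (Such images are distinguished in the structure of~\cite{k}.)

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] The functors $\Hom_\C(Z,-)$ and $\Hom_\C(-,Z)$ take triangles to long exact sequences of finite dimensional spaces.
\item[(b)] We have $\dim_k\Ext^1_\C(X,Y)=\dim_k\Ext^1_\C(Y,X)$.
\item[(c)] If $X$ is indecomposable in $\D$, then $\End_\C(X)$ is local. Two such objects are isomorphic in $\C$ if and only if they lie in the same $F$-orbit. Radical maps of $\D$ remain radical in $\C$.
\end{itemize}
\end{lem}

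\begin{proof}
(a) These functors are direct sums of cohomological functors on $\D$. Comparing heights shows that only finitely many terms are nonzero on each object.

(b) By~\eqref{ar}, $D\Ext^1_\D(F^iX,Y)\simeq\Ext^1_\D(F^{1-i}Y,X)$. Sum over $i$.

(c) Comparing heights gives
\begin{equation}\label{end}
\End_\C(X)=\End_\D(X)\oplus\Hom_\D(F^{-1}X,X).
\end{equation}
The second summand is an ideal of square zero, so the ring is local. Clearly $X\simeq FX$ in $\C$. Conversely, suppose that $gf=1_X$ in $\C$, with $f\colon X\to Y$ and $Y$ indecomposable. The composite of some homogeneous components of $f$ and $g$ is then a unit of $\End_\D(X)$. So that component $F^iX\to Y$ of $f$ is a split monomorphism in $\D$, and hence an isomorphism. Taking $f$ to be a map of $\D$, we see that non-isomorphisms between indecomposable objects remain non-isomorphisms in $\C$.
\end{proof}

Thus $\C$ is a Krull--Schmidt category. For an object $V$, let $\orb V$ be the full subcategory $\add\{F^iV\mid i\in\Z\}$ of $\D$. Its objects are those which lie in $\add V$ when viewed in $\C$.

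A map $V_0\to Y$ in $\D$, with $V_0\in\orb V$, is a \emph{right $\orb V$-approximation} if every map from an object of $\orb V$ to $Y$ factors through it. It is then also a right $\add V$-approximation in $\C$. A map $v$ is \emph{right minimal} if $vh=v$ forces the endomorphism $h$ to be invertible. The left-hand notions are dual. Only finitely many $F^iV$ have nonzero maps to $Y$, so right $\orb V$-approximations exist. As in any Krull--Schmidt category, minimal ones then exist and are unique up to isomorphism (see~\cite{as}).

\begin{lem}\label{minimal}
In a triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\to X[1]$, the map $v$ is right minimal if and only if $u$ is radical. Dually, $u$ is left minimal if and only if $v$ is radical. This holds both in $\D$ and in $\C$.
\end{lem}

\begin{proof}
By exactness, the endomorphisms $h$ with $vh=v$ are those of the form $1-uw$, with $w\colon Y\to X$. They are all invertible precisely when $u$ is radical.
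\end{proof}

We write $X\perp Y$ if $\Ext^1_\C(X,Y)=0$. This relation is symmetric by Lemma~\ref{basic}(b). An object $X$ is \emph{exceptional} if $X\perp X$. An exceptional object $T$ is a \emph{tilting object} if $T\oplus X$ is exceptional only for $X\in\orb T$. Suppose that $U\oplus M$ is a basic tilting object in $\C$, with $M$ indecomposable. Then $U$ is an \emph{almost complete basic tilting object}, and $M$ is a \emph{complement} of $U$.

\section{The two complements}\label{complements}

In this section we prove the exchange theorem. The following known lemma is used once for existence and once for uniqueness.

\begin{lem}\label{universal}
Let $V$ and $X$ be exceptional, and let
$$X\xrightarrow{u}E\xrightarrow{p}V_0\xrightarrow{\eta}X[1]$$
be a triangle in which $\eta$ is a right $\orb V$-approximation. Then $V\oplus E$ is exceptional.
\end{lem}

\begin{proof}
In the exact sequence
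$$\Hom_\C(V,V_0)\to\Ext^1_\C(V,X)\to\Ext^1_\C(V,E)\to\Ext^1_\C(V,V_0)=0$$
the first map is surjective. So $V\perp E$, and hence $V_0\perp E$.

Let $\varepsilon\in\Ext^1_\C(E,E)$. Since $E\perp V_0$, we have $p\varepsilon=0$, so $\varepsilon=u\varepsilon'$ with $\varepsilon'\in\Ext^1_\C(E,X)$. Since $X\perp X$, we have $\varepsilon'u=0$. Thus $\varepsilon u=0$, and $\varepsilon$ comes from $\Ext^1_\C(V_0,E)=0$.
\end{proof}

Now let $T=U\oplus M$ be a basic tilting object, with $M$ indecomposable. The next result is the main step.

\begin{prop}\label{key}
Let $N\notin\orb T$ be indecomposable, with $U\oplus N$ exceptional. Then there is a triangle
$$N\to E\xrightarrow{p}M_0\xrightarrow{\eta}N[1]$$
with $E\in\orb U$ and $M_0\in\orb M$.
\end{prop}

\begin{proof}
Let $\eta$ be a minimal right $\orb M$-approximation of $N[1]$, and complete it to a triangle. Then $p$ is radical by Lemma~\ref{minimal}. Since $U\perp N$, the map $\eta$ is also a right $\orb T$-approximation. By Lemma~\ref{universal}, $T\oplus E$ is exceptional, so $E\in\orb T$.

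It remains to exclude a split monomorphism $\iota\colon M\to E$ in $\C$. As $T\oplus N$ is not exceptional, $\Ext^1_\C(N,M)$ is a nonzero finite dimensional $\End_\C(M)$-module. Choose $\varepsilon\neq0$ in its socle. In $\C$ the object $M_0$ is a sum of copies of $M$, and the components of $p\iota$ lie in $\rad\End_\C(M)$. Therefore $p\iota\varepsilon=0$, while $\iota\varepsilon\neq0$. This contradicts the exactness of
$$0=\Ext^1_\C(N,N)\to\Ext^1_\C(N,E)\xrightarrow{p}\Ext^1_\C(N,M_0).\qedhere$$
\end{proof}

\begin{thm}\label{exchange}
Let $U$ be an almost complete basic tilting object in $\C$.
\begin{itemize}
\item[(a)] Up to isomorphism, $U$ has exactly two complements, $M$ and $M^*$. They are the only indecomposable objects $N\notin\add U$ of $\C$ for which $U\oplus N$ is exceptional.
\item[(b)] There are non-split triangles in $\C$
$$M^*\xrightarrow{g}B\xrightarrow{f}M\to M^*[1],\qquad M\xrightarrow{g'}B'\xrightarrow{f'}M^*\to M[1],$$
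in which $f,f'$ are minimal right $\add U$-approximations and $g,g'$ are minimal left $\add U$-approximations.
\end{itemize}
\end{thm}

\begin{proof}
Let $M$ be a complement, and put $T=U\oplus M$. Define $M^*$ by a triangle
$$M^*\xrightarrow{g}B\xrightarrow{f}M\xrightarrow{\delta}M^*[1],$$
where $f$ is a minimal right $\orb U$-approximation. Lemma~\ref{universal}, with $V=U$ and $X=M[-1]$, shows that $U\oplus M^*$ is exceptional. Since $M\notin\orb U$, we have $\delta\neq0$, so $M\not\perp M^*$. Hence some indecomposable summand of $M^*$ satisfies the hypotheses of Proposition~\ref{key}.

Let $N$ be any object satisfying those hypotheses, and take the triangle given by the proposition. Since $U\perp N$, the map $p\colon E\to M_0$ is a right $\orb U$-approximation. The map $N\to E$ is radical, because $N$ is indecomposable and not in $\orb U$. So $p$ is right minimal. Write $M_0=\bigoplus_{j=1}^aF^{i_j}M$. Then $\bigoplus_jF^{i_j}f$ is another right $\orb U$-approximation of $M_0$, and it is minimal by Lemma~\ref{minimal}. Uniqueness of minimal approximations gives
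$$N\simeq\bigoplus_{j=1}^aF^{i_j}M^*.$$
It follows that $a=1$, that $M^*$ is indecomposable, and that $N\simeq M^*$ in $\C$.

This proves the second sentence of (a). Together with $M\not\perp M^*$, it shows that $U\oplus M^*$ is a basic tilting object and that $M^*\not\simeq M$. This proves (a).

Since $M\perp U$, the map $g$ is a left $\add U$-approximation in $\C$. Both $f$ and $g$ are radical, since neither $M$ nor $M^*$ lies in $\orb U$. So both are minimal in $\C$, by Lemma~\ref{minimal}. This gives the first triangle in (b). Starting from the complement $M^*$ instead of $M$ gives the second.
\end{proof}

We note that the AR-formula entered only through the symmetry of $\perp$. Reading $\add V$ for $\orb V$, the same proof applies to maximal exceptional objects in any $\Hom$-finite Krull--Schmidt triangulated category in which the vanishing of $\Ext^1$ is symmetric.

\subsection*{Example}
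Let $H$ be the path algebra of $1\to2$, and take $U=P_1$ and $M=S_1$. The first triangle comes from the exact sequence $0\to S_2\to P_1\to S_1\to0$, so $M^*=S_2$. No object of $\orb U$ has a nonzero map to $S_2$. The second triangle is therefore $S_2[-1]\to0\to S_2\to S_2$, and indeed $S_2[-1]=F^{-1}M$.

\section{The number of summands}\label{number}

In this section we show that tilting objects can also be defined by counting summands. Let $n$ be the number of simple $H$-modules. From now on we use two classical facts~\cite[\S4]{hr}, \cite{bo} about a module $X$ with $\Ext^1_H(X,X)=0$:
\begin{itemize}
\item[(T1)] $X$ has at most $n$ non-isomorphic indecomposable summands;
\item[(T2)] if $X$ is indecomposable, then $\End_H(X)$ is a division ring.
\end{itemize}

Let $\cS$ consist of the indecomposable modules and the objects $P[1]$, for $P$ indecomposable projective. These are the indecomposable objects $X$ of non-negative height for which $F^{-1}X$ has negative height. So $\cS$ meets each $F$-orbit exactly once.

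\begin{lem}\label{twoterms}
For $X,Y\in\add\cS$ we have
$$\Ext^1_\C(X,Y)=\Ext^1_\D(X,Y)\oplus\Ext^1_\D(FX,Y),$$
and the second summand is dual to $\Ext^1_\D(Y,X)$.
\end{lem}

\begin{proof}
For $i\leq-1$, comparing heights gives $\Hom_\D(F^iX,Y[1])=0$. The case $i\geq2$ and the last assertion follow from $D\Ext^1_\D(F^iX,Y)\simeq\Ext^1_\D(F^{1-i}Y,X)$.
\end{proof}

The next lemma is Bongartz's completion~\cite{bo} in this setting.

\begin{lem}\label{bongartz}
Let $V\in\add\cS$ be exceptional, and let $P$ be a projective module. There is a triangle $P\to E_P\to V_P\to P[1]$ in $\D$ such that $V_P\in\add V$, $E_P\in\add\cS$, and $V\oplus E_P$ is exceptional.
\end{lem}

\begin{proof}
Since $\Ext^1_\D(P,V)=0$, Lemma~\ref{twoterms} shows that $\Hom_\D(F^iV,P[1])=0$ for $i\neq0$. A right $\add V$-approximation $V_P\to P[1]$ in $\D$ is thus a right $\orb V$-approximation, and Lemma~\ref{universal} applies. The cohomology of $E_P$ lies in degrees $-1$ and $0$. In degree $-1$ it embeds in that of $V_P$, so it is projective. Hence $E_P\in\add\cS$.
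\end{proof}

\begin{prop}\label{count}
A basic exceptional object of $\C$ has at most $n$ indecomposable summands, and it has exactly $n$ if and only if it is a tilting object. In particular, it can be extended to a basic tilting object, and tilting modules give tilting objects.
\end{prop}

\begin{proof}
Write the object as $V=X\oplus P[1]$, where $X$ is a module and $P$ is projective with $r$ indecomposable summands. Then $\Hom_H(P,X)=\Ext^1_\D(P[1],X)=0$. The modules annihilated by $\Hom_H(P,-)$ are those over a hereditary factor algebra with $n-r$ simple modules. By (T1), $X$ has at most $n-r$ summands. This gives the bound, and shows that $V$ is tilting if the bound is attained.

Conversely, let $V$ be tilting. For each projective $P'$, Lemma~\ref{bongartz} gives $E_{P'}\in\add V$, and $[P']=[E_{P'}]-[V_{P'}]$ in $K_0(\D)\simeq\Z^n$. So the summands of $V$ generate $\Z^n$, and there are at least $n$ of them. Finally, a tilting module is exceptional in $\C$ by Lemma~\ref{twoterms}, and it has $n$ non-isomorphic summands.
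\end{proof}

\section{Recognising exchange pairs}\label{pairs}

The two complements of an almost complete basic tilting object are called an \emph{exchange pair}. In this section we characterise such pairs.

Let $M$ be exceptional and indecomposable. By (T2) and~\eqref{end}, the radical of $\End_\C(M)$ is $\Hom_\D(F^{-1}M,M)$. The residue division ring $D_M$ is identified with the subring $\End_\D(M)$.

\begin{thm}\label{criterion}
Exceptional indecomposable objects $M$ and $N$ of $\C$ form an exchange pair if and only if
$$\dim_{D_M}\Ext^1_\C(M,N)=1=\dim_{D_N}\Ext^1_\C(N,M).$$
\end{thm}

\begin{proof}
Suppose that $M$ and $N$ are the complements of $U$, with all three in $\add\cS$. As $U$ has $n-1$ summands, there is a projective $P$ whose class in $K_0(\D)$ is not in their span. Lemma~\ref{bongartz} gives a triangle $P\to E_P\to U_P\to P[1]$, and $E_P\notin\add U$. By Theorem~\ref{exchange}(a), one of $M$ and $N$ is a summand of $E_P$. By symmetry, assume that it is $M$. The exact sequence
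$$0=\Ext^1_\D(U_P,N)\to\Ext^1_\D(E_P,N)\to\Ext^1_\D(P,N)=0$$
gives $\Ext^1_\D(M,N)=0$.

By Lemma~\ref{twoterms}, each of the graded spaces $\Ext^1_\C(M,N)$ and $\Ext^1_\C(N,M)$ now lies in a single degree. The radicals of $\End_\C(M)$ and $\End_\C(N)$ change the degree, so they act as zero. Applying $\Hom_\C(M,-)$ to the triangle $N\to B\to M\to N[1]$ of Theorem~\ref{exchange} shows that $\Ext^1_\C(M,N)$ is a nonzero cyclic $\End_\C(M)$-module. So it has dimension one over $D_M$. The other triangle gives the other equality.

Conversely, assume the two equalities. By Lemma~\ref{basic}(b), both $\Ext$-groups have $k$-dimension $\dim_kD_M=\dim_kD_N$. So both are simple modules over each of $\End_\C(M)$ and $\End_\C(N)$. Replacing $N$ within its $F$-orbit, we may choose non-split triangles in $\D$
$$N\to B\to M\xrightarrow{\delta}N[1],\qquad M\to B'\to F^jN\xrightarrow{\gamma}M[1].$$
The element $\delta$ generates $\Ext^1_\C(M,N)$ over either ring. Applying $\Hom_\C(M,-)$ and $\Hom_\C(-,N)$ to the first triangle therefore gives $B\perp M\oplus N$. Likewise $B'\perp M\oplus N$. Since $B$ and $B'$ are extensions of $F$-translates of $M$ and $N$, the object $M\oplus B\oplus B'$ is exceptional. By Proposition~\ref{count}, it lies in $\orb{U\oplus M}$ for some basic tilting object $U\oplus M$.

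We claim that $U\perp N$. Let $X\in\orb U$. Since $X\perp B$, each element of $\Ext^1_\D(X,N)$ has the form $\delta f$, with $f\in\Hom_\D(X,M)$. Since $B'\perp X$, each element of $\Ext^1_\C(F^jN,X)$ has the form $g\gamma$, with $g\in\Hom_\C(M,X)$. As $M\notin\orb U$, the composite $fg$ is radical, so $fg\gamma=0$ by simplicity. Thus $f$ induces the zero map on $\Ext^1_\C(N,-)$, and in particular the zero map
$$\Ext^1_\D(FN,X)\to\Ext^1_\D(FN,M).$$
By~\eqref{ar}, it also induces the zero map $\Ext^1_\D(M,N)\to\Ext^1_\D(X,N)$. So $\delta f=0$, which proves the claim.

Now $U\oplus N$ is exceptional, and $N\notin\orb{U\oplus M}$ since $N\not\perp M$. By Theorem~\ref{exchange}(a), $N$ is the second complement of $U$.
\end{proof}

\section{Clusters of Dynkin type}\label{clusters}

In this section we recover the link with cluster algebras. The argument is a direct form of the comparison with reflection functors made in~\cite{mrz} and~\cite{z}.

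Let $H=kQ$, where $Q$ is an alternating orientation of a simply-laced Dynkin diagram. Partition the vertices into a set $I^+$ of sinks and a set $I^-$ of sources. Let $\alpha_i$ be the simple roots, $s_i$ the simple reflections, and $t_\pm=\prod_{i\in I^\pm}s_i$. Let $\Phi_{\geq-1}$ consist of the positive roots and the $-\alpha_i$. The involution $\tau_\pm$ of $\Phi_{\geq-1}$ fixes $-\alpha_j$ for $j\in I^\mp$, and agrees with $t_\pm$ elsewhere.

The \emph{compatibility degree} $(\alpha\|\beta)$ of Fomin and Zelevinsky~\cite{fzy} is invariant under $\tau_+$ and $\tau_-$, and satisfies
$$(-\alpha_i\|\beta)=\max([\beta:\alpha_i],0),$$
where $[\beta:\alpha_i]$ is the coefficient of $\alpha_i$ in $\beta$. By~\cite{fz2}, the cluster variables of the cluster algebra of this type are indexed by $\Phi_{\geq-1}$. Its clusters are the maximal subsets on which the compatibility degree vanishes.

We also use the following facts from~\cite{bgp}. The dimension vector $\dv$ is a bijection from the indecomposable modules to the positive roots. Each indecomposable module is in the $\tau$-orbit of a projective $P_i$. If $X$ is indecomposable and not projective, then $\dv\tau X=t_-t_+\dv X$. Setting $\rho(X)=\dv X$ for modules and $\rho(P_i[1])=-\alpha_i$, we get a bijection $\rho$ from the indecomposable objects of $\C$ to $\Phi_{\geq-1}$.

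\begin{thm}
For indecomposable objects $X$ and $Y$ of $\C$ we have
$$\dim_k\Ext^1_\C(X,Y)=(\rho X\|\rho Y).$$
Hence $\rho$ induces a bijection between basic tilting objects and clusters.
\end{thm}

\begin{proof}
We first check that $\rho\tau=\tau_-\tau_+\rho$. If $X$ is a non-projective module, then $\dv X\neq\alpha_i$ for all $i\in I^+$. So $t_+\dv X$ is positive, and the formula for $\dv\tau X$ gives the assertion for $X$.

In $\C$, the functor $\tau$ sends $P_i$ to $P_i[1]$, and $P_i[1]$ to the injective $I_i$. The labels of these three objects are
$$\alpha_i,\ -\alpha_i,\ t_-\alpha_i\quad(i\in I^+),\qquad\qquad t_+\alpha_i,\ -\alpha_i,\ \alpha_i\quad(i\in I^-).$$
In both lists, $\tau_-\tau_+$ sends each of the first two entries to the next. This completes the check.

Both sides of the required equality are therefore unchanged when $\tau$ is applied to $X$ and $Y$. So we may assume that $X=P_i[1]$ and $Y\in\cS$. Since $\Ext^1_\D(Y,P_i[1])=0$, Lemma~\ref{twoterms} gives $\Ext^1_\C(X,Y)=\Hom_\D(P_i,Y)$. This has dimension $\max([\rho Y:\alpha_i],0)$, as required.
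\end{proof}

\end{document}
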